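\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\PP^1_{A,\Lambda}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fmod}{mod}

\begin{document}
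\title[Entropy for orbifold projective lines]{A short proof of the Gromov--Yomdin type theorem for orbifold projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kikuta--Shiraishi--Takahashi proved that the entropy of a derived auto-equivalence of an orbifold projective line is the logarithm of its spectral radius on the numerical Grothendieck group, and that it vanishes when the orbifold Euler characteristic is non-zero. Their proof treats three cases and uses a description of the auto-equivalence group in each.

We deduce the equality, for all weights at once, from an elementary lemma on sheaves with only scalar endomorphisms. No classification of auto-equivalences and no notion of stability is used, either for the equality or for the vanishing.
\end{abstract}
\maketitle

\section{Introduction}
Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} attach to an endo-functor $F$ of a triangulated category its entropy $h(F)$. This is the exponential growth rate of the number of cones needed to build $F^nG$ from a generator $G$. In analogy with the theorem of Gromov and Yomdin \cite{Gro,Yom}, one compares $h(F)$ with $\log\rho(\N(F))$, where $\rho(\N(F))$ is the spectral radius of $F$ on the numerical Grothendieck group. The two agree for derived auto-equivalences of curves \cite{Kik}, of varieties with ample or anti-ample canonical sheaf \cite{KT} and of abelian varieties \cite{Yos,Fan2}, but they differ in general \cite{Fan1,Ouc}.

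This note gives a short proof of the following theorem of Kikuta--Shiraishi--Takahashi \cite[Theorem~3.10]{KST}. Here $\X$ is an orbifold projective line in the sense of Geigle--Lenzing \cite{GL}, and $\chi_A$ is its orbifold Euler characteristic.

\begin{thm*}[Theorem~\ref{main}]
Every auto-equivalence $F$ of $\D^b(\X)$ satisfies
\[
h(F)=\log\rho(\N(F)).
\]
The number $\rho(\N(F))$ is algebraic, and $h(F)=0$ whenever $\chi_A\neq0$.
\end{thm*}

The proof in \cite{KST}, which is the only earlier one we know, depends on the sign of $\chi_A$. For $\chi_A>0$ it passes to extended Dynkin quivers and their derived Picard groups \cite{MY}. For $\chi_A\le0$ it uses the determination of the auto-equivalence group by Lenzing--Meltzer \cite{LM}. For $\chi_A=0$ it also shows that $h$ factors through ${\rm SL}(2,\ZZ)$, and then combines a normal form for hyperbolic conjugacy classes with the semistability of indecomposable sheaves.

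We replace these steps by one observation. Let $G$ be the canonical tilting bundle and $G'$ its twist by $\vec\omega+2\vec c$. Then a sheaf $M$ with $\End(M)=\CC$ satisfies
\[
\Ext^1(G,M)=0\quad\text{or}\quad\Hom(G',M)=0
\]
(Lemma~\ref{key}). So under one of two fixed tilting equivalences, $M$ becomes a module up to translation. The complexity of a module is bounded by a constant times its dimension, and this dimension depends only on the class of $M$. As $F^nG$ is a direct sum of translates of such sheaves, we get $h(F)\le\log\rho(\N(F))$. The vanishing for $\chi_A\ne0$ is then a short computation in the Grothendieck group. We use only the definition of entropy and the basic facts from \cite{GL} listed in Proposition~\ref{GL}.

The opposite inequality is the general lower bound \cite[Theorem~2.13]{KST}. We prove it as well (Theorem~\ref{lower}). The idea of making a norm out of the Euler form is taken from there, but we do not need the formula of \cite{DHKK} for the entropy on saturated categories.

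The closest model for our upper bound is the argument for hereditary algebras in \cite[Proposition~2.14]{KST} and \cite[Proposition~4.4]{FFO}, where a single module category suffices. Bounding complexity by composition series appears in the work of Ikeda \cite{Ike}. The proof of Lemma~\ref{key} uses a classical device from the study of bundles on curves, namely producing an endomorphism from a map of a quotient into a subsheaf. For related constraints on indecomposable bundles see \cite{Ati} and, in the weighted case, \cite{CB}. Our argument for $\chi_A\neq0$ is a numerical version of the use of the Serre functor in \cite{BO,LM}.

\section{Preliminaries}
\subsection{Notation and terminology}
Categories and functors are $\CC$-linear, and functors between triangulated categories are exact. In this section $\T$ is a non-zero triangulated category with a {\it split-generator} $G$, that is, an object contained in no proper thick subcategory. We assume that
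\[
\delta'(M,N):=\sum_{m\in\ZZ}\dim_\CC\Hom(M,N[m])
\]
is finite for all $M,N\in\T$. The corresponding alternating sum is the {\it Euler form} $\chi(M,N)$. Thus $|\chi(M,N)|\le\delta'(M,N)$, with equality if $\Hom(M,N[m])\ne0$ for at most one $m$.

\subsection{Complexity}
We need the invariants of \cite{DHKK} only at the parameter $t=0$.

\begin{defn}[Section~2 in \cite{DHKK}]
The {\it complexity} $\delta(G,M)$ of $M\in\T$ is the least $p\ge0$ for which there is a tower
\[
0=A_0\to A_1\to\dots\to A_p\cong M\oplus M',\qquad M'\in\T,
\]
in which the cone of each arrow is a translate of $G$. It is finite because $G$ is a split-generator.
\end{defn}

\begin{lem}\label{complexity}
The complexity has the following properties.
\begin{enumerate}
\item[(i)] We have $\delta(G,M[1])=\delta(G,M)$, and $\delta(G,M_2)\le\delta(G,M_1)+\delta(G,M_3)$ for every exact triangle $M_1\to M_2\to M_3$.
\item[(ii)] For every endo-functor $F$ and all $M,N\in\T$,
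\[
\delta'(M,FN)\le\delta'(M,FG)\,\delta(G,N).
\]
\item[(iii)] Let $T\in\T$ be a tilting object, in the sense that $\RHom(T,-)$ is an equivalence from $\T$ to the bounded derived category of finite dimensional $\End(T)$-modules. Then there is $C>0$ such that $\delta(G,M)\le C\,\delta'(T,M)$ for all $M\in\T$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A tower can be translated. By the octahedral axiom, towers for $M_1\oplus M_1'$ and $M_3\oplus M_3'$ join to form a tower for $M_2\oplus M_1'\oplus M_3'$.

(ii) The function $\delta'(M,F(-))$ is invariant under translation, is subadditive on exact triangles, and does not increase on passing to a direct summand. Apply it to a shortest tower for $N$.

(iii) The cohomology modules of $\RHom(T,M)$ have total dimension $\delta'(T,M)$. Truncation and composition series therefore exhibit this complex as an iterated extension of at most $\delta'(T,M)$ translates of simple modules. By (i), we may take for $C$ the largest value of $\delta(G,-)$ on the finitely many objects corresponding to simple modules.
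\end{proof}

\subsection{Entropy of endo-functors}
\begin{defn}[Section~2 in \cite{DHKK}]
Let $F$ be an endo-functor of $\T$ with $F^nG\not\cong0$ for all $n\ge0$. Its {\it entropy} is
\[
h(F):=\lim_{n\to\infty}\frac1n\log\delta(G,F^nG).
\]
By \cite{DHKK}, the limit exists and is the same for all split-generators.
\end{defn}

Suppose that the left and right radicals of $\chi$ on $K_0(\T)$ coincide, and that the quotient $\N(\T)$ by this radical, the {\it numerical Grothendieck group}, is free of finite rank. This is clear if $\T$ has a full exceptional collection. The classes of its members then form a basis of $K_0(\T)$ in which $\chi$ is unitriangular, so $\N(\T)=K_0(\T)$. It also holds for $\T=\per(B)$ with $B$ a smooth proper dg algebra \cite{Shk,Lun}, which is the setting of \cite[Theorem~2.13]{KST}.

An endo-functor $F$ with a left or right adjoint preserves the radical, and so induces an endomorphism $\N(F)$ of $\N(\T)$. Choose objects $M_1,\dots,M_q$ whose classes form a basis of $\N(\T)$. Since $\chi$ is non-degenerate on $\N(\T)$,
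\[
\|\varphi\|:=\sum_{i,j}\bigl|\chi([M_i],\varphi[M_j])\bigr|
\]
is a norm on the vector space $\End(\N(\T)\otimes\RR)$. As for any norm on this space, Gelfand's formula gives the spectral radius:
\begin{equation}\label{gelfand}
\rho(\varphi)=\lim_{n\to\infty}\|\varphi^n\|^{1/n}.
\end{equation}

\begin{thm}[cf.\ Theorem~2.13 in \cite{KST}]\label{lower}
Let $F$ be an endo-functor of $\T$ with a left or right adjoint, such that $F^nG\not\cong0$ for all $n\geq 0$. Then
\begin{equation}\label{eq-lower}
\|\N(F)\|\le C_1\,\delta(G,FG)
\end{equation}
with $C_1>0$ independent of $F$. Consequently $h(F)\ge\log\rho(\N(F))$.
\end{thm}
\begin{proof}
Lemma~\ref{complexity} (ii), applied to $F$ and then to the identity functor, gives
\begin{align*}
|\chi(M_i,FM_j)|\le\delta'(M_i,FM_j)&\le\delta'(M_i,FG)\,\delta(G,M_j)\\
&\le\delta'(M_i,G)\,\delta(G,FG)\,\delta(G,M_j).
\end{align*}
Summing over $i,j$ proves \eqref{eq-lower}. Now apply \eqref{eq-lower} to $F^n$ and use \eqref{gelfand}.
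\end{proof}

\section{Orbifold projective lines}
We keep the notation of \cite{KST}. Fix $r\ge3$, positive integers $A=(a_1,\dots,a_r)$, and distinct points $\Lambda=(\lambda_1,\dots,\lambda_r)$ of $\PP^1(\CC)$ beginning with $\infty,0,1$.

\begin{defn}[Section~1 in \cite{GL}]
Let $L_A$ be the abelian group with generators $\vec x_1,\dots,\vec x_r$ and relations $a_1\vec x_1=\dots=a_r\vec x_r=:\vec c$. It grades the ring
\[
R:=\CC[X_1,\dots,X_r]\big/\bigl(X_i^{a_i}-X_2^{a_2}+\lambda_iX_1^{a_1}\ :\ 3\le i\le r\bigr)
\]
by $\deg X_i=\vec x_i$. The {\it orbifold projective line} of type $(A,\Lambda)$ is the stack
\[
\X:=\bigl[({\rm Spec}\,R\setminus\{0\})/{\rm Spec}\,\CC L_A\bigr].
\]
\end{defn}

Write $\D^b(\X)$ for the bounded derived category of $\Coh(\X)$ and $\N(\X)$ for its numerical Grothendieck group. Write $\OO$ for the structure sheaf and $M(\vec x)$ for the twist of $M$ by $\vec x\in L_A$. The notation $\vec x\le\vec y$ means $\vec y-\vec x\in\sum_i\ZZ_{\ge0}\,\vec x_i$. Put
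\[
a:={\rm lcm}(a_1,\dots,a_r),\qquad
\chi_A:=2-r+\sum_{i=1}^r\frac1{a_i},\qquad
\vec\omega:=(r-2)\vec c-\sum_{i=1}^r\vec x_i.
\]
The relations of $L_A$ show that $L_A/\ZZ\vec c$ is finite and that
\begin{equation}\label{a-omega}
a\,\vec\omega=-(a\chi_A)\,\vec c.
\end{equation}

\begin{prop}[Sections~1--4 in \cite{GL}]\label{GL}
The following hold.
\begin{enumerate}
\item[(i)] The category $\Coh(\X)$ is hereditary, its $\Hom$ spaces are finite dimensional, and it has Serre duality $\Ext^1(M,N)\cong\Hom(N,M(\vec\omega))^*$.
\item[(ii)] Every coherent sheaf is the direct sum of a vector bundle and a torsion sheaf, that is, a sheaf of rank zero. There is no non-zero morphism from a torsion sheaf to a vector bundle. Every line bundle is isomorphic to some $\OO(\vec x)$.
\item[(iii)] We have $\Hom(\OO(\vec x),\OO(\vec y))=R_{\vec y-\vec x}$. If $\vec z=l\vec c+\sum_ip_i\vec x_i$ with $l\ge0$ and $0\le p_i<a_i$, then $\dim R_{\vec z}=l+1$. In particular, $\dim R_{\vec z}\ge2$ for $\vec z\ge\vec c$.
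\item[(iv)] The simple sheaf $S$ at a point outside $\Lambda$ fits into an exact sequence $0\to\OO\to\OO(\vec c)\to S\to0$, and $S(\vec x)\cong S$ for all $\vec x\in L_A$.
\item[(v)] The line bundles $\OO(\vec x)$ with $0\le\vec x\le\vec c$, suitably ordered, form a full strongly exceptional collection. Their direct sum is a tilting object of $\D^b(\X)$.
\end{enumerate}
\end{prop}

We use two standard consequences. By (i), an indecomposable object of $\D^b(\X)$ is a translate of a sheaf. By (ii), a non-zero morphism from a line bundle to a vector bundle is a monomorphism: its image has rank one, so its kernel is torsion and hence zero.

\begin{thm}[Theorem~3.10 in \cite{KST}]\label{main}
Every auto-equivalence $F$ of $\D^b(\X)$ satisfies
\[
h(F)=\log\rho(\N(F)).
\]
The number $\rho(\N(F))$ is algebraic, and $h(F)=0$ whenever $\chi_A\neq0$.
\end{thm}

\subsection{Proof of Theorem~\ref{main}: the equality}
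Set
\[
G:=\bigoplus_{0\le\vec x\le\vec c}\OO(\vec x),\qquad G':=G(\vec\omega+2\vec c).
\]
By Proposition~\ref{GL} (v), $G$ is a split-generator and a tilting object. So is $G'$, because twisting is an auto-equivalence.

\begin{lem}\label{key}
If $M$ is a coherent sheaf with $\End(M)=\CC$, then $\Ext^1(G,M)=0$ or $\Hom(G',M)=0$.
\end{lem}
\begin{proof}
Suppose that neither space vanishes. Applying Serre duality to the first, we find non-zero morphisms
\[
f:M\to\OO(\vec x+\vec\omega),\qquad g:\OO(\vec y+\vec\omega+2\vec c)\to M
\]
with $0\le\vec x,\vec y\le\vec c$. Since $M$ is indecomposable and $f\ne0$, the sheaf $M$ is a vector bundle. Consider the linear map
\[
\Hom\bigl(\OO(\vec x+\vec\omega),\OO(\vec y+\vec\omega+2\vec c)\bigr)\longrightarrow\End(M),\qquad u\longmapsto g\circ u\circ f.
\]
If $u\ne0$, then $g$ and $u$ are monomorphisms, so $g\circ u\circ f\ne0$. The map is therefore injective. But its source has dimension at least two, since $2\vec c+\vec y-\vec x\ge\vec c$. This contradicts $\End(M)=\CC$.
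\end{proof}

\begin{prop}\label{upper}
There is $C_2>0$ such that every auto-equivalence $F$ of $\D^b(\X)$ satisfies
\begin{equation}\label{eq-upper}
\delta(G,FG)\le C_2\,\|\N(F)\|.
\end{equation}
\end{prop}
\begin{proof}
Let $M\in\D^b(\X)$ have $\End(M)=\CC$. It is indecomposable, hence a translate of a sheaf. As $\Coh(\X)$ is hereditary, Lemma~\ref{key} shows that $\delta'(T,M)=|\chi(T,M)|$ for at least one $T\in\{G,G'\}$. Lemma~\ref{complexity} (iii) now gives
\[
\delta(G,M)\le C\bigl(|\chi(G,M)|+|\chi(G',M)|\bigr)
\]
with $C$ independent of $M$. This applies to $M=F\OO(\vec x)$, because $\End(F\OO(\vec x))\cong\End(\OO(\vec x))=\CC$. By Lemma~\ref{complexity} (i),
\[
\delta(G,FG)\le C\sum_{0\le\vec x\le\vec c}\bigl(|\chi(G,F\OO(\vec x))|+|\chi(G',F\OO(\vec x))|\bigr).
\]
Each Euler characteristic on the right is a fixed linear function of $\N(F)$, which proves \eqref{eq-upper}.
\end{proof}

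Applying \eqref{eq-upper} to $F^n$ and using \eqref{gelfand}, we obtain $h(F)\le\log\rho(\N(F))$. Theorem~\ref{lower} gives the opposite inequality. Finally, $\rho(\N(F))^2=\alpha\bar\alpha$ for an eigenvalue $\alpha$ of the integer matrix $\N(F)$, so $\rho(\N(F))$ is an algebraic integer.
\qed

\subsection{Proof of Theorem~\ref{main}: the vanishing for $\chi_A\neq0$}
It suffices to show that all eigenvalues of $\varphi:=\N(F)$ are roots of unity.

Let $\tau$ be the automorphism of $\N(\X)$ given by twisting by $\vec\omega$. By Serre duality it satisfies $\chi(v,w)=-\chi(w,\tau v)$ for all $v,w$, and this identity determines $\tau$. Since the automorphism $\varphi$ preserves $\chi$, it commutes with $\tau$.

Put $s:=[S]=[\OO(\vec c)]-[\OO]$. This is a difference of two members of a basis, so $s\ne0$. Twisting the sequence in Proposition~\ref{GL} (iv) gives
\begin{equation}\label{step}
[\OO(\vec x+\vec c)]=[\OO(\vec x)]+s,\qquad\vec x\in L_A.
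\end{equation}
The classes of line bundles generate $\N(\X)$, so \eqref{a-omega} and \eqref{step} yield
\[
(\tau^a-1)v=-a\chi_A\rk(v)\,s,\qquad v\in\N(\X).
\]
As $\varphi$ commutes with $\tau^a-1$ and $\chi_A\ne0$, we get $\rk(v)\,\varphi(s)=\rk(\varphi v)\,s$ for all $v$. Taking $v=[\OO]$ shows that $\varphi(s)=\varepsilon s$ for an integer $\varepsilon$, and then $\rk\circ\,\varphi=\varepsilon\rk$. Since $\rk\circ\,\varphi$ maps onto $\ZZ$, we have $\varepsilon=\pm1$.

Hence each $F\OO(\vec x)$ is a translate of an indecomposable sheaf of rank one, that is, of a line bundle. So $\varphi$ maps the set $\{\pm[\OO(\vec x)]:\vec x\in L_A\}$ into itself. The image of this set generates $\N(\X)/\ZZ s$, and it is finite by \eqref{step} and the finiteness of $L_A/\ZZ\vec c$. The automorphism of $\N(\X)/\ZZ s$ induced by $\varphi$ thus permutes a finite generating set, and so has finite order. Together with $\varphi(s)=\pm s$, this shows that all eigenvalues of $\varphi$ are roots of unity. Therefore $h(F)=\log\rho(\varphi)=0$, and Theorem~\ref{main} is proved.
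\qed

\begin{rem}
The estimates \eqref{eq-lower} and \eqref{eq-upper} show that $\delta(G,FG)$ and $\|\N(F)\|$ agree up to constant factors on the whole auto-equivalence group. Fan \cite[Theorem~3.1]{Fan2} proves a uniform comparison of this kind for abelian varieties. In our case it follows that $\delta(G,F^nG)$ lies between two positive multiples of $n^{k-1}\rho(\N(F))^n$ for $n\geq 1$, where $k$ is the largest size of a Jordan block of $\N(F)$ whose eigenvalue has maximal modulus. Thus the polynomial entropy of $F$ at $t=0$, in the sense of \cite{FFO}, equals $k-1$.
\end{rem}

\begin{thebibliography}{DHKK}
\bibitem[Ati]{Ati} M.~F.~Atiyah, {\it Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) {\bf 7} (1957), 414--452.

\bibitem[BO]{BO} A.~Bondal and D.~Orlov, {\it Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. {\bf 125} (2001), 327--344.

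\bibitem[CB]{CB} W.~Crawley-Boevey, {\it Kac's Theorem for weighted projective lines}, J. Eur. Math. Soc. {\bf 12} (2010), 1331--1345.

\bibitem[DHKK]{DHKK} G.~Dimitrov, F.~Haiden, L.~Katzarkov and M.~Kontsevich, {\it Dynamical systems and categories}, Contemp. Math. {\bf 621} (2014), 133--170.

\bibitem[Fan1]{Fan1} Y.-W.~Fan, {\it Entropy of an autoequivalence on Calabi--Yau manifolds}, Math. Res. Lett. {\bf 25} (2018), 509--519.

\bibitem[Fan2]{Fan2} Y.-W.~Fan, {\it Categorical dynamics of abelian varieties}, arXiv:2610.02807.

\bibitem[FFO]{FFO} Y.-W.~Fan, L.~Fu and G.~Ouchi, {\it Categorical polynomial entropy}, Adv. Math. {\bf 383} (2021), 107655.

\bibitem[GL]{GL} W.~Geigle and H.~Lenzing, {\it A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. {\bf 1273}, Springer, 1987, 265--297.

\bibitem[Gro]{Gro} M.~Gromov, {\it On the entropy of holomorphic maps}, Enseign. Math. (2) {\bf 49} (2003), 217--235.

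\bibitem[Ike]{Ike} A.~Ikeda, {\it Mass growth of objects and categorical entropy}, Nagoya Math. J. {\bf 244} (2021), 136--157.

\bibitem[Kik]{Kik} K.~Kikuta, {\it On entropy for autoequivalences of the derived category of curves}, Adv. Math. {\bf 308} (2017), 699--712.

\bibitem[KST]{KST} K.~Kikuta, Y.~Shiraishi and A.~Takahashi, {\it A note on entropy of auto-equivalences: lower bound and the case of orbifold projective lines}, Nagoya Math. J. {\bf 238} (2020), 86--103. Statement numbers refer to arXiv:1703.07147.

\bibitem[KT]{KT} K.~Kikuta and A.~Takahashi, {\it On the categorical entropy and the topological entropy}, Int. Math. Res. Not. (2019), 457--469.

\bibitem[LM]{LM} H.~Lenzing and H.~Meltzer, {\it The automorphism group of the derived category for a weighted projective line}, Comm. Algebra {\bf 28} (2000), 1685--1700.

\bibitem[Lun]{Lun} V.~A.~Lunts, {\it Lefschetz fixed point theorems for Fourier--Mukai functors and DG algebras}, J. Algebra {\bf 356} (2012), 230--256.

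\bibitem[MY]{MY} J.~Miyachi and A.~Yekutieli, {\it Derived Picard groups of finite-dimensional hereditary algebras}, Compositio Math. {\bf 129} (2001), 341--368.

\bibitem[Ouc]{Ouc} G.~Ouchi, {\it On entropy of spherical twists}, Proc. Amer. Math. Soc. {\bf 148} (2020), 1003--1014.

\bibitem[Shk]{Shk} D.~Shklyarov, {\it Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. London Math. Soc. (3) {\bf 106} (2013), 1--32.

\bibitem[Yom]{Yom} Y.~Yomdin, {\it Volume growth and entropy}, Israel J. Math. {\bf 57} (1987), 285--300.

\bibitem[Yos]{Yos} T.~Yoshida, {\it Orbits in stability manifolds and categorical entropy: applications to varieties with finite Albanese morphisms}, arXiv:2609.27377.
\end{thebibliography}
\end{document}
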